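\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Minimal Lagrangian tori and divergence]{Minimal Lagrangian tori and the divergence of holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, coordinate-free proof of a theorem of Oliveira and Sena-Dias: a compact toric K\"ahler manifold has a minimal Lagrangian orbit, and only one if its Ricci curvature is positive. Any two Lagrangian orbits are joined by a trajectory of $JX$, for some generator $X$ of the action. The divergence of $JX$ vanishes on a minimal orbit, whereas positive Ricci curvature makes it strictly decrease along the trajectory. Each of these two facts follows from the definitions by taking a trace.
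\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}

By a toric K\"ahler manifold $(M^{2n},\omega,g,\mu)$ we mean a connected K\"ahler manifold on which $\bbT^n=\bbR^n/\bbZ^n$, $n\geq 1$, acts effectively by holomorphic isometries, with an invariant moment map $\mu:M\to\bbR^n$. Its $n$-dimensional orbits are Lagrangian, and one would like to know which of them are minimal, that is, have zero mean curvature. On a sphere of revolution this asks which parallels are geodesics. A longest parallel always is, and when the curvature is positive no other is.

The idea of finding a minimal orbit by maximising volume goes back to Hsiang \cite{Hs}. Goldstein \cite{Go1} and Pacini \cite{Pa1} applied it to Lagrangian orbits. Goldstein also proved uniqueness for toric K\"ahler--Einstein metrics, using Atiyah's theorem that the fibres of a moment map are connected.

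Oliveira and Sena-Dias \cite{OSD} showed that positive Ricci curvature is enough for uniqueness. They compute the Ricci tensor in action-angle coordinates, deduce that every critical point of the orbital volume is a non-degenerate maximum, and conclude by Morse theory on the moment polytope.

The simplest earlier proof that we know is due to Pacini \cite{Pa2}. He works on the open orbit $(\bbC^*)^n$, writes the Ricci form as $-i\partial\bar\partial\log\det h$ for the Hermitian metric $h$, and identifies $\sqrt{\det h}$ with the orbital volume $V$. The correspondence between plurisubharmonic and convex functions then makes $\log V$ strictly concave. Both \cite{OSD} and \cite{Pa2} return from critical points of $V$ to minimal submanifolds by the principle of symmetric criticality \cite{Hs,HL,Pal}.

\subsection{Summary of main results}

We reprove the main theorem of \cite{OSD} in full.

\begin{theorem}[Existence and uniqueness, {\cite[Theorem 1]{OSD}}]\label{main}
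On a compact toric K\"ahler manifold $(M^{2n},\omega,g,\mu)$ the following hold.
\begin{enumerate}
\item[(a)] Some orbit is a minimal Lagrangian $n$-torus, and it is null-homologous.
\item[(b)] If $\Ric>0$ everywhere, then exactly one orbit is a minimal Lagrangian.
\end{enumerate}
\end{theorem}

Here is the argument for (b). Let $J$ be the complex structure, $X$ a generator of the action and $Y=JX$. If $H$ is the mean curvature vector of a Lagrangian orbit, then
\[
\dv Y=-2g(H,Y),\qquad Y(\dv Y)=-\Ric(X,X)-\Ric(Y,Y).
\]
So $\dv Y$ is zero on every minimal Lagrangian orbit, and a non-constant trajectory of $Y$ meets its zero set at most once. But any two Lagrangian orbits are joined by such a trajectory, for a suitable $X$.

\begin{remark}[Comparison with earlier proofs]
This argument compares mean curvature with Ricci curvature directly, and the volume of the orbits does not enter it. It therefore needs no potential for the Ricci form, no identification of that potential with a volume, no plurisubharmonicity and no Morse theory. Part (a) takes one derivative of a determinant and does not use symmetric criticality. Neither part uses coordinates or the moment polytope.

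What we keep from \cite{Pa2} is that the Lagrangian orbits fill a single orbit of the complexified torus. This is part of the definition there, and we include its proof. The two approaches are related by the identity $\dv Y=2Y(\log V)$, so Pacini's concavity comes out as a by-product; see \eqref{eq:concave}.
\end{remark}

\begin{remark}[Sources of the ideas]
The ingredients are classical, and our contribution is the short route through them. The second formula above is a form of Bochner's formula, which we derive from an identity of Yano \cite{Ya}. For K\"ahler--Einstein metrics, $\dv JX$ is a multiple of Futaki's canonical moment map \cite{Fu}. Its relation to the mean curvature of Lagrangians is used in \cite{Go1,Go2,Pa1,BG,Ka}. Proving uniqueness by monotonicity along the flow of $JX$ is the Kempf--Ness argument \cite{KN}, which Thomas and Yau \cite[Section 4]{TY} applied to special Lagrangians.
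\end{remark}

\subsection{Organisation}

Section \ref{sec:existence} proves (a) and Section \ref{sec:uniqueness} proves (b). Section \ref{sec:further}, which is not needed for Theorem \ref{main}, uses the same formulas to recover the stability criteria of \cite{OSD} and to extend uniqueness to non-Abelian groups.

\section{Existence of a minimal orbit}\label{sec:existence}

Let $\nabla$ be the Levi-Civita connection. For a vector field $W$ put $A_WZ=\nabla_ZW$, so that $\dv W=\tr A_W$. The field $W$ is Killing when $A_W$ is skew-symmetric. It is holomorphic when $[W,JZ]=J[W,Z]$ for all $Z$, which, as $\nabla J=0$, means that $A_W$ commutes with $J$. Since $A_{JW}=JA_W$, the field $JW$ is then holomorphic too. The mean curvature vector of a submanifold $L$ is $H=\sum_i(\nabla_{e_i}e_i)^\perp$, where the fields $e_i$ are tangent to $L$ and form an orthonormal basis at the point considered. If $L$ is Lagrangian, its normal bundle is $J(TL)$.

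Besides Baire's theorem we quote two textbook facts.
\begin{itemize}
\item[(F1)] An isometry of a connected Riemannian manifold which fixes a point, and every tangent vector there, is the identity.
\item[(F2)] The complement of a proper analytic subset of a connected complex manifold is connected \cite[Chapter I, Section C]{GR}.
\end{itemize}

Let $X_1,\dots,X_n$ generate the circle factors of $\bbT^n$, with $\omega(X_i,\cdot)=d\mu_i$, and let $\ft$ be their real span. It consists of commuting holomorphic Killing fields. Let $M^*$ be the open set where the $X_i$ are linearly independent. The next proposition is standard in toric geometry.

\begin{proposition}[The Lagrangian orbits]\label{prop:orbits}
Let $M$ be a toric K\"ahler manifold.
\begin{enumerate}
\item[(i)] $M^*$ is the union of the Lagrangian orbits. It is non-empty and $\bbT^n$ acts freely on it.
\item[(ii)] If $M$ is compact and $L_0,L_1$ are Lagrangian orbits, then for some $X\in\ft$ there is a trajectory $\gamma:[0,1]\to M$ of $JX$ from $L_0$ to $L_1$.
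\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $\omega(X_i,X_j)=X_j(\mu_i)=0$, an orbit is Lagrangian exactly when it lies in $M^*$. Hence the fields $X_i,JX_i$ form an invariant frame on $M^*$, and the action there is free by (F1). Every point outside $M^*$ is fixed by one of the countably many circle subgroups of $\bbT^n$. The fixed set of each is closed, and has empty interior by (F1). So $M^*\neq\emptyset$ by Baire's theorem.

(ii) The fields $X_i,JX_i$ are holomorphic, so $[X_i,JX_j]=J[X_i,X_j]=0$ and $[JX_i,JX_j]=J[JX_i,X_j]=0$. Their flows thus define an action of $\bbR^{2n}$, which preserves each $X_i$ and hence $M^*$. Its orbits in $M^*$ are open, because the fields form a frame there. Moreover $M^*$ is connected by (F2), since its complement is the zero set of the holomorphic section $X_1\wedge\dots\wedge X_n$ of $\Lambda^n_{\bbC}TM$. So $M^*$ is a single $\bbR^{2n}$-orbit. We can therefore go from $L_0$ to $L_1$ by flowing first along an element of $\ft$, which keeps us in $L_0$, and then along some $JX$.
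\end{proof}

\begin{proof}[Proof of (a) in Theorem \ref{main}]
The function $D=\det\big(g(X_i,X_j)\big)$ is smooth and invariant on $M$, and is positive exactly on $M^*$. Given $p\in M^*$, choose a basis $E_1,\dots,E_n$ of $\ft$ which is orthonormal at $p$. Using this basis only multiplies $D$ by a positive constant, and the derivative of $\det$ at the identity is the trace. So for $Z$ normal to the orbit at $p$, the Killing equation gives
\begin{equation}\label{eq:first}
Z(\log D)=2\sum_i g(\nabla_ZE_i,E_i)=-2\sum_i g(\nabla_{E_i}E_i,Z)=-2g(H,Z).
\end{equation}
By compactness $D$ attains a positive maximum along some orbit $L=\bbT^n\cdot p$. This orbit is a Lagrangian $n$-torus by Proposition \ref{prop:orbits}(i), and it is minimal by \eqref{eq:first}.

Let $q$ be a maximum point of $\mu_1$, so that $X_1(q)=0$. A path from $p$ to $q$ gives a homotopy from the embedding $t\mapsto t\cdot p$ to the map $t\mapsto t\cdot q$. The latter factors through $\bbT^{n-1}$, so $[L]=0$ in $H_n(M;\bbZ)$.
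\end{proof}

\section{Ricci curvature and uniqueness}\label{sec:uniqueness}

\subsection{Two formulas for the divergence}

In the next two propositions, $X$ is a holomorphic Killing field on any K\"ahler manifold and $Y=JX$.

\begin{proposition}[Mean curvature]\label{prop:mean}
Along a Lagrangian submanifold $L$ to which $X$ is tangent,
\[
\dv Y=-2g(H,Y).
\]
\end{proposition}

\begin{proof}
Take a local orthonormal frame $e_i$ of $L$, and compute $\tr A_Y$ in the orthonormal basis $e_i,Je_i$. As $A_Y$ commutes with $J$, the vectors $e_i$ and $Je_i$ contribute equally. Since $Y$ is normal to $L$,
\[
\dv Y=2\sum_i g(\nabla_{e_i}Y,e_i)=-2\sum_i g(Y,\nabla_{e_i}e_i)=-2g(H,Y).\qedhere
\]
\end{proof}

\begin{proposition}[Ricci curvature]\label{prop:ricci}
At every point,
\[
Y(\dv Y)=-\Ric(X,X)-\Ric(Y,Y).
\]
\end{proposition}

\begin{proof}
For any vector fields $Z$ and $W$ we have $[Z,W]=A_WZ-\nabla_WZ$, and so
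\[
R(Z,W)W=\nabla_Z\nabla_WW-\nabla_W\nabla_ZW-\nabla_{[Z,W]}W
=\nabla_Z(A_WW)-A_W^2Z-(\nabla_WA_W)Z.
\]
Taking the trace over $Z$ gives
\begin{equation}\label{eq:yano}
\Ric(W,W)=\dv(A_WW)-\tr(A_W^2)-W(\dv W).
\end{equation}
Now $A_Y=JA_X=A_XJ$, so $A_YY=-A_XX$ and $A_Y^2=-A_X^2$. When we add \eqref{eq:yano} for $W=X$ and for $W=Y$, the first two terms on the right therefore cancel. As $\dv X=0$, only $-Y(\dv Y)$ remains.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of (b) in Theorem \ref{main}]
By (a) there is a minimal Lagrangian orbit. Let $L_0$ and $L_1$ be two such orbits, and join them by a trajectory $\gamma$ of $Y=JX$ as in Proposition \ref{prop:orbits}(ii). By Proposition \ref{prop:mean}, $\dv Y$ vanishes at both ends of $\gamma$. By Proposition \ref{prop:ricci},
\[
0=(\dv Y)(\gamma(0))-(\dv Y)(\gamma(1))=\int_0^1\big(\Ric(X,X)+\Ric(Y,Y)\big)(\gamma(t))\,dt .
\]
Since $\Ric>0$, the field $Y$ vanishes along $\gamma$. So $\gamma$ is constant and $L_0=L_1$.
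\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}[Surfaces of revolution]
Take $g=dr^2+f(r)^2d\theta^2$, whose Gauss curvature is $K=-f''/f$. Then $X=\partial_\theta$, $Y=-f\partial_r$ and $H=-(f'/f)\partial_r$. The two propositions read $\dv Y=-2f'$ and $Y(\dv Y)=2ff''=-2Kf^2$. Part (b) says that $f'$ has only one zero when $K>0$.
\end{example}

\section{Further consequences}\label{sec:further}

\subsection{From curvature to stability}

\begin{corollary}[Stability, {\cite[Theorem 2 and Corollary 1]{OSD}}]
Let $L$ be a minimal Lagrangian orbit in a toric K\"ahler manifold, compact or not.
\begin{enumerate}
\item[(c)] If $\Ric>0$ along $L$, then $L$ has index at least $n$ and locally maximises volume among orbits. If $\Ric<0$ along $L$, it locally minimises volume among orbits. In both cases no other nearby orbit is minimal.
\item[(d)] If the scalar curvature is positive along $L$, then $L$ does not locally minimise volume among orbits, and it is unstable.
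\end{enumerate}
\end{corollary}

\begin{proof}
The orbit map at a point of $M^*$ pulls $g$ back to the constant metric $\big(g(X_i,X_j)\big)$ on $\bbT^n$, so the orbit has volume $V=\sqrt D$. Equation \eqref{eq:first} and Propositions \ref{prop:mean} and \ref{prop:ricci} do not use compactness. Together with the $J$-invariance of $\Ric$ they give, for $Y\in J\ft$,
\begin{equation}\label{eq:concave}
Y(\log V)=\tfrac12\dv Y,\qquad Y\big(Y(\log V)\big)=-\Ric(Y,Y).
\end{equation}
At $p\in L$ we have $dV=0$, and every normal vector is the value of a unique $Y\in J\ft$. So the Hessian of $\log V$ equals $-\Ric$ on the normal space at $p$. The flows of the fields in $J\ft$ move $L$ through orbits and parametrise the nearby ones, which proves (c). The scalar curvature is twice the trace of $\Ric$ on the normal space. If it is positive, then $\Ric(Y,Y)>0$ at $p$ for some $Y\in J\ft$, and the second variation of volume along $Y$ is negative. This proves (d).
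\end{proof}

\subsection{Non-Abelian groups}

The proof of (b) uses the Lagrangian condition only at the two ends of $\gamma$. It therefore applies even when the orbits in between are not Lagrangian. For K\"ahler--Einstein metrics, results like the following one appear in \cite{BG,Pa2}. When the complexified group has an open orbit with finite isotropy, it also follows from Pacini's convexity theorem for the $J$-volume \cite[Section 4]{Pa2}.

\begin{corollary}
Let a compact connected Lie group $G$ act by holomorphic isometries on a compact connected K\"ahler manifold $M$ with $\Ric>0$. Then at most one $G$-orbit is a minimal Lagrangian.
\end{corollary}

\begin{proof}
The biholomorphisms of a compact complex manifold form a complex Lie group acting holomorphically \cite{BM}, so the action extends to the complexification $G^{\bbC}$. Every element of $G^{\bbC}$ can be written as $\exp(i\xi)k$, with $k\in G$ and $\xi$ in the Lie algebra of $G$ \cite[Chapter XVII]{Ho}.

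The union $U$ of the open $G^{\bbC}$-orbits is the set where the generators of the $G$-action span $TM$ over $\bbC$. It contains every Lagrangian orbit and its complement is analytic. If $L_0=G\cdot p_0$ and $L_1=G\cdot p_1$ are minimal Lagrangians, then $U$ is connected by (F2), and so is a single $G^{\bbC}$-orbit. Write $p_1=\exp(i\xi)k\cdot p_0$ and let $X$ be the field generated by $\xi$. A trajectory of $JX$ runs from $k\cdot p_0\in L_0$ to $p_1\in L_1$, and the proof of (b) gives $L_0=L_1$.
\end{proof}

\end{document}
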